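\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\psb}{\mathrm{psb}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Construction of the Manifold of Piecewise-Smooth Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stacey showed that piecewise-smooth loops in a manifold form a smooth manifold when their derivatives are required to be bounded, and that without this requirement the model space carries only the uniform topology. We give short, self-contained proofs. The manifold is built from one observation about sequences and one identity between difference quotients.

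We also show that this manifold admits smooth partitions of unity, which answers a question of Stacey, and we rederive his results on the action of the diffeomorphisms of the circle.
\end{abstract}

\section{Introduction}

To concatenate loops one wants to allow corners, and to do geometry along them one wants derivatives. Piecewise-smooth loops meet both needs, so it is natural to ask whether they form a manifold. Stacey \cite{St} answered this in the convenient calculus of Kriegl and Michor \cite{KM}. Our aim is to reach his answer by a shorter road.

A \emph{break} of a continuous loop is a point near which it is not smooth. The loop is \emph{piecewise-smooth} if it has finitely many breaks, and \emph{piecewise-smooth and bounded} if, in addition, each of its derivatives is bounded. In Euclidean space, either class is topologised by first confining the breaks to a finite set and then taking the locally convex inductive limit over these sets. The first class turns out to be unsuitable for calculus.

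\begin{thm}[Stacey]\label{th:open}
The space $L_\ps\R^n$ of piecewise-smooth loops is dense in the Banach space $L^0\R^n$ of continuous loops, and its topology is the one induced from $L^0\R^n$.
\end{thm}

The main theorem says that the second class does form a manifold. For $H\subseteq S^1$, write $L_{H,b}M$ for the piecewise-smooth and bounded loops in $M$ whose breaks lie in $H$. The cases singled out in \cite{St} are $L_\psb M=L_{S^1,b}M$ and $H=\Q/\Z$.

\begin{thm}[Stacey]\label{th:closed}
Let $M$ be a smooth $n$-manifold and let $0\in H\subseteq S^1$. Then $L_{H,b}\R^n$ is a convenient vector space, and $L_{H,b}M$ is a smooth manifold in the sense of \cite{KM} modelled on it. For any closed embedding $M\subseteq\R^N$, a curve in $L_{H,b}M$ is smooth if and only if it is smooth in $L_{H,b}\R^N$.
\end{thm}

The proof in \cite{St} verifies a list of conditions and then applies the general construction of \cite{St0}, which is carried out for orientable $M$. The verification uses Borel's theorem, the description of bounded sets in a direct sum, Seeley's extension theorem and the exponential law. The proof below uses none of these, nor the general construction, and $M$ need not be orientable.

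\medskip

The remaining results are not needed for theorems~\ref{th:open} and~\ref{th:closed}. Stacey constructed smooth partitions of unity for countable $H$, left the case $H=S^1$ open, and conjectured that the model space then fails even to be smoothly regular. In fact countability is unnecessary.

\begin{thm}\label{th:unity}
Every open cover of the manifold $L_{H,b}M$ has a subordinate, locally finite, smooth partition of unity.
\end{thm}

Finally, his two theorems on reparametrisation take a paragraph each. The second is stated in \cite{St} for loops with $\gamma(t+\frac12)=-\gamma(t)$; we can drop that restriction.

\begin{thm}[Stacey]\label{th:circle}
Let $\dim M\ge1$ and give the diffeomorphism group of $L_\psb M$ the topology of pointwise convergence. In this group the diffeomorphisms of $S^1$ have totally disconnected image, and the rotations have discrete image.
\end{thm}

\begin{thm}[after Stacey]\label{th:other}
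Let $E$ be a complete locally convex space with continuous inclusions $L_\psb\R^n\subseteq E\subseteq L^0\R^n$, on which the circle acts continuously by rotation. Then $E$ contains the space of absolutely continuous loops with derivative of bounded variation, and this inclusion is continuous.
\end{thm}

Several ideas below are borrowed. From \cite{St} come the localisation in the proof of theorem~\ref{th:open}, the statement of lemma~\ref{lem:bounded} and the use of jumps to prove it, and the idea of moving a single broken loop around in section~\ref{sec:diff}. The extended difference quotient is the basic object in the calculus of Bertram, Gl\"ockner and Neeb \cite{BGN}. Deducing the smoothness of a composition operator from its continuity is a familiar device, see for instance \cite{Gl}; the point here is that sequential continuity is enough. Charts made from an exponential map are classical \cite[\S42]{KM}. The proof of theorem~\ref{th:unity} imitates the cell-by-cell construction of partitions of unity on a CW complex, and ends with a trick of Mather \cite[A.2]{Do}. Loops with breaks in one fixed finite set also appear in \cite{KoM}, but for variable breaks we know of no treatment other than \cite{St}.

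\medskip

Section~\ref{sec:overview} outlines the argument and section~\ref{sec:prelim} collects definitions and standard facts. Theorem~\ref{th:open} is proved in section~\ref{sec:ps}, theorems~\ref{th:closed} and~\ref{th:unity} in section~\ref{sec:bound}, and the last two in section~\ref{sec:diff}.

Throughout, $S^1=\R/\Z$ and $\norm{\cdot}_0$ is the uniform norm. Finite dimensional manifolds are Hausdorff, second countable and without boundary. (A paracompact one can be treated a component at a time.)

\section{An Overview}\label{sec:overview}

The difference between the two classes lies in what a seminorm can detect at a break. If derivatives may blow up there, a continuous seminorm must ignore them nearby. Every point is a possible break, so it must ignore them everywhere.

If derivatives are bounded, a seminorm can measure their jumps. Each loop jumps at only finitely many points, so the jumps can be given arbitrary weights. This forces a convergent sequence to keep its breaks in one finite set. Such a sequence is an elementary object: it converges uniformly, with all derivatives, on each of finitely many intervals.

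We never need to know more than this. Completeness need only be checked on sequences. The derivative of a curve is also a sequential limit, and a difference quotient of $\phi\circ c$ is a fixed smooth function of $c$, the difference quotient of $c$, and the increment. So composition with $\phi$ is smooth as soon as composition with every smooth function preserves convergent sequences. The latter is the chain rule.

\section{Manifold Requirements}\label{sec:prelim}

Let a vector space be a directed union of locally convex spaces, which we call its \emph{steps}. A seminorm is continuous for the locally convex inductive topology precisely when it is continuous on every step. The same test applies to linear maps into locally convex spaces.

We recall the language of \cite[\S\S1--3, 27]{KM}. A curve in a Hausdorff locally convex space, defined on an open interval, is \emph{smooth} if all its iterated derivatives exist as limits of difference quotients. A set is \emph{$c^\infty$-open} if its preimage under each smooth curve is open, as is the case for any open set. A map is \emph{smooth} if it sends smooth curves to smooth curves, as any continuous linear map does. A space is \emph{convenient} if its Mackey--Cauchy sequences converge. Sequential completeness implies this, and for normed spaces the two are equivalent \cite[2.2, 2.14]{KM}.

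A \emph{smooth manifold} is a set covered by charts, that is, bijections from subsets onto $c^\infty$-open subsets of convenient vector spaces. The transition maps must be smooth, with $c^\infty$-open domains, and smooth real functions must separate points. The topology of the manifold is the final one for its smooth curves, so smooth maps are continuous.

We use three textbook facts in finite dimensions.
\begin{enumerate}
\item A manifold $M$ embeds as a closed submanifold of some $\R^N$. Thus $TM$ and $M\times M$ are submanifolds of $\R^{2N}$.
\item An embedded submanifold of Euclidean space is a smooth retract of an open neighbourhood. In particular, smooth functions on it extend to that neighbourhood.
\item For the induced metric on $M$, the map $(x,v)\mapsto(x,\exp(x,v))$ is a diffeomorphism from an open neighbourhood $O$ of the zero section in $TM$ onto an open neighbourhood $V$ of the diagonal in $M\times M$. We write its inverse as $(x,y)\mapsto(x,\log(x,y))$.
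\end{enumerate}

\section{Piecewise-Smooth Loops}\label{sec:ps}

For finite $F\subseteq S^1$, let $L_F\R^n$ be the space of continuous loops which are smooth off $F$. Its topology is given by $\norm{\cdot}_0$ and the suprema of the derivatives over compact subsets of $S^1\setminus F$. These spaces are the steps of $L_\ps\R^n$.

\begin{proof}[Proof of theorem~\ref{th:open}]
Smooth loops are already dense in $L^0\R^n$, and $\norm{\cdot}_0$ is continuous on every step. It remains to bound each continuous seminorm $p$ on $L_\ps\R^n$ by a multiple of $\norm{\cdot}_0$.

Let $t\in S^1$. As $p$ is continuous on $L_{\{t\}}\R^n$, there are a compact set $K_t\not\ni t$ and a constant $C_t$ such that $p(\gamma)\le C_t\norm{\gamma}_0$ for all smooth $\gamma$ vanishing near $K_t$. Choose a finite smooth partition of unity $(\rho_i)$ with $\supp\rho_i\subseteq S^1\setminus K_{t_i}$ and put $C=\sum C_{t_i}$. For smooth $\gamma$,
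\begin{equation}\label{eq:sup}
p(\gamma)\le\sum_i p(\rho_i\gamma)\le C\norm{\gamma}_0.
\end{equation}

Now let $\gamma\in L_F\R^n$. Take smooth $\chi_m\colon S^1\to[0,1]$, equal to $1$ near $0$ and supported within $1/m$ of $0$, and put
\[
\gamma_m(t)=\gamma(t)-\sum_{x\in F}\chi_m(t-x)\bigl(\gamma(t)-\gamma(x)\bigr).
\]
For large $m$ this is constant near each point of $F$, hence smooth. It tends to $\gamma$ uniformly, and eventually equals $\gamma$ near any given compact subset of $S^1\setminus F$. So $\gamma_m\to\gamma$ in $L_F\R^n$, and \eqref{eq:sup} passes to the limit.
\end{proof}

\begin{corollary}
For $n\ge1$ the space $L_\ps\R^n$ is normable and incomplete. It is therefore not convenient, and cannot be the model space of a manifold. \qed
\end{corollary}

\section{Piecewise-Smooth and Bounded}\label{sec:bound}

Fix $H$ containing $0$ and abbreviate $L_{H,b}$ to $L_b$. The letters $F$ and $G$ denote finite subsets of $H$.

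\subsection{Topology}

Each derivative of a piecewise-smooth and bounded loop is Lipschitz between breaks, so the loop is smooth on the closed intervals between them. The \emph{jumps}
\[
J^k_x\gamma=\gamma^{(k)}(x+)-\gamma^{(k)}(x-)
\]
are therefore defined, and $x$ is a break precisely when one of them is non-zero.

Let $\norm{\gamma}_k$ be the supremum of $\abs{\gamma^{(j)}(t)}$ over $j\le k$ and all $t$ other than breaks. These norms make $L_{F,b}\R^a$ a Fr\'echet space, by the usual theorem on uniform limits of derivatives. Such spaces are the steps of $L_b\R^a$. Testing on steps shows that the norms $\norm{\cdot}_k$ and the jumps are continuous on $L_b\R^a$, which is thus Hausdorff. It also shows that $L_b\R^{a+a'}=L_b\R^a\times L_b\R^{a'}$ topologically.

For $X\subseteq\R^a$, let $L_bX$ consist of the loops in $L_b\R^a$ with values in $X$. For a submanifold $X$, the chain rule shows that this agrees with the definition by local coordinates.

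\subsection{Completeness}

\begin{lemma}\label{lem:bounded}
Each bounded subset of $L_b\R^a$ lies in a single step. Each Cauchy sequence lies in a single step and converges there. In particular, $L_b\R^a$ is convenient.
\end{lemma}

\begin{proof}
Suppose that a set lies in no step. Then there are members $\gamma_i$ of it, distinct points $x_i$ and orders $k_i$ with $J^{k_i}_{x_i}\gamma_i\ne0$, for $i=1,2,\dots$. Put
\[
p(\gamma)=\sum_i i\,\frac{\abs{J^{k_i}_{x_i}\gamma}}{\abs{J^{k_i}_{x_i}\gamma_i}}.
\]
On $L_{F,b}\R^a$ only the finitely many terms with $x_i\in F$ survive, so $p$ is a continuous seminorm. As $p(\gamma_i)\ge i$, the set is unbounded.

A Cauchy sequence is bounded, so it lies in a step. It is Cauchy for every $\norm{\cdot}_k$, so it converges in that step.
\end{proof}

\subsection{Smooth Maps}

Write $\phi_*\gamma=\phi\circ\gamma$.

\begin{lemma}\label{lem:smooth}
Let $X\subseteq\R^a$ be an embedded submanifold and $\phi\colon X\to\R^{a'}$ a smooth map. If $c$ is a smooth curve in $L_b\R^a$ which lies in $L_bX$, then $\phi_*c$ is a smooth curve in $L_b\R^{a'}$.
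\end{lemma}

\begin{proof}
After extending $\phi$ we may assume that $X$ is open.

First, $\phi_*\colon L_bX\to L_b\R^{a'}$ is sequentially continuous. Indeed, if $\gamma_i\to\gamma$ in $L_bX$ then by lemma~\ref{lem:bounded} the breaks lie in one finite set $F$ and all derivatives converge uniformly off $F$. The values stay in a compact subset of $X$. By the chain rule, $(\phi\circ\gamma_i)^{(k)}$ is a fixed polynomial in the derivatives of $\gamma_i$ and the partial derivatives of $\phi$ along $\gamma_i$. So $\phi_*\gamma_i\to\phi_*\gamma$ in $L_{F,b}\R^{a'}$.

Next, on the open set $\{(x,v,h):x\in X,\ x+hv\in X\}\subseteq\R^{2a+1}$ define
\[
\psi(x,v,h)=\frac{\phi(x+hv)-\phi(x)}{h}\quad(h\ne0),\qquad \psi(x,v,0)=d\phi(x)v.
\]
This is smooth, since near any point with $h=0$ it equals $\int_0^1d\phi(x+uhv)v\,du$. Regarding $h$ as a constant loop, we have
\[
\frac{\phi_*c(s+h)-\phi_*c(s)}{h}=\psi_*\Bigl(c(s),\frac{c(s+h)-c(s)}{h},h\Bigr).
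\]
Let $h\to0$ along any sequence and apply the previous paragraph to $\psi$. We find that $\phi_*c$ is differentiable, with
\[
(\phi_*c)'=\psi_*(c,c',0).
\]
The right-hand side is again a smooth function applied to a smooth curve of loops in its open domain. By induction on $r$, for all $\phi$ and $c$ at once, $\phi_*c$ is $r$ times differentiable for every $r$.
\end{proof}

\subsection{Charts}

Embed $M$ as a closed submanifold of $\R^N$. For $\alpha\in L_bM$, let $\Gamma_\alpha$ be the space of $v\in L_b\R^N$ with $v(t)\in T_{\alpha(t)}M$ for all $t$. We identify it with the model space. There may be no periodic frame along $\alpha$, but this does not matter because we are allowed a break at $0$.

\begin{lemma}\label{lem:frame}
There are linear maps $P_\alpha\colon L_b\R^n\to L_b\R^N$ and $R_\alpha\colon L_b\R^N\to L_b\R^n$ which restrict to inverse bijections between $L_b\R^n$ and $\Gamma_\alpha$. They are continuous for the inductive topologies and for the uniform norms.
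\end{lemma}

\begin{proof}
Parallel transport gives isometries $e(t)\colon\R^n\to T_{\alpha(t)}M$ for $0\le t\le1$, continuous in $t$ and smooth on the closed intervals between the breaks of $\alpha$. Define $A\in O(n)$ by $e(1)A=e(0)$. For $0\le t\le1$ put
\begin{align*}
(P_\alpha w)(t)&=e(t)\bigl(w(t)+t(A-I)w(0)\bigr),\\
(R_\alpha v)(t)&=z(t)-t\bigl(z(1)-z(0)\bigr),\qquad\text{where }z(t)=e(t)^{\mathsf T}v(t).
\end{align*}
Each formula takes the same value at $0$ and at $1$, so defines a loop. Substitution gives $R_\alpha P_\alpha w=w$. If $v\in\Gamma_\alpha$ then $v=ez$ and $z(1)=Az(0)$, whence $P_\alpha R_\alpha v=v$. Both maps add breaks only at $0$ and at the breaks of $\alpha$, and by Leibniz's rule they are bounded for each $\norm{\cdot}_k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:closed}]
The model space is convenient by lemma~\ref{lem:bounded}. With $O$ and $V$ as in section~\ref{sec:prelim}, define for $\alpha\in L_bM$
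\[
U_\alpha=\{\gamma\in L_bM:(\alpha,\gamma)\in L_bV\},\qquad
\Omega_\alpha=\{w\in L_b\R^n:(\alpha,P_\alpha w)\in L_bO\}.
\]
Then $\alpha\in U_\alpha$, and we have inverse bijections between $U_\alpha$ and $\Omega_\alpha$ given by
\[
u_\alpha(\gamma)=R_\alpha\log_*(\alpha,\gamma),\qquad u_\alpha^{-1}(w)=\exp_*(\alpha,P_\alpha w).
\]
As $S^1$ is compact, $U_\alpha\subseteq L_bM$ and $\Omega_\alpha\subseteq L_b\R^n$ are open for the uniform norms, and $u_\alpha^{-1}$ is continuous for these norms. Hence every $u_\alpha(U_\alpha\cap U_\beta)$ is open in $L_b\R^n$.

By lemmas~\ref{lem:smooth} and~\ref{lem:frame}, a curve $c$ in $U_\alpha$ is smooth in $L_b\R^N$ if and only if $u_\alpha\circ c$ is smooth in $L_b\R^n$. The first condition does not involve $\alpha$, so the transition maps are smooth. A smooth curve in $L_b\R^N$ is continuous for the uniform norm, so if it lies in $L_bM$ then it lies locally in some $U_\alpha$. This gives the stated description of the smooth curves. In particular, the coordinates of $\gamma(t)$ are smooth functions of $\gamma$, and they separate points.

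Finally, lemma~\ref{lem:smooth} shows that any two embeddings of $M$ yield the same smooth curves, and hence the same smooth structure.
\end{proof}

This completes the construction of the manifold.

\subsection{Further Properties}

We turn to theorem~\ref{th:unity}. Write $E=L_b\R^N$ and $E_F=L_{F,b}\R^N$. Let $r\colon W\to M$ be a smooth retraction of an open neighbourhood of $M$. Then $r_*\colon L_bW\to L_bM$ is a smooth retraction from an open subset of $E$ onto a closed one. Given an open cover of $L_bM$, pull it back by $r_*$ and adjoin $E\setminus L_bM$. A partition of unity for the new cover restricts to one for the old. So it suffices to treat a $c^\infty$-open cover $(U_i)_{i\in I}$ of $E$.

Let $\T_F$ be the topology on $E$ given by the seminorms $\norm{\gamma^{(k)}}_{L^2}$ and $\abs{J^k_x\gamma}$, for $k\ge0$ and $x\in F$, with derivatives taken away from the breaks. It is coarser than the inductive topology, and $\T_G\subseteq\T_F$ for $G\subseteq F$. Let $\mathcal S_F$ be the algebra of smooth, $\T_F$-continuous functions on $E$, and let $B_F$ be the $\T_F$-open set of loops which break at every point of $F$.

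\begin{lemma}\label{lem:aux}
The sets $E_F\setminus U_i$ are $\T_F$-closed. Every $\T_F$-open cover of $E$ has a partition of unity in $\mathcal S_F$ which is subordinate and locally finite with respect to $\T_F$.
\end{lemma}

\begin{proof}
By Sobolev's inequality on each interval between points of $F$, the topology $\T_F$ induces the Fr\'echet topology on $E_F$. Being complete, $E_F$ is $\T_F$-closed. In a Fr\'echet space every $c^\infty$-open set is open \cite[4.11]{KM}, so $E_F\setminus U_i$ is closed in $E_F$.

The seminorms embed $(E,\T_F)$ in a countable product of separable Hilbert spaces, so it is second countable. Finite sums of their squares are smooth, and yield bump functions. We can thus choose $\beta_1,\beta_2,\ldots\in\mathcal S_F$ with values in $[0,1]$, each supported in a member of the cover, such that the interiors of the sets $\{\beta_k=1\}$ cover $E$. The functions $\beta_k\prod_{j<k}(1-\beta_j)$ form a locally finite partition of unity, which we group by members of the cover.
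\end{proof}

\begin{proof}[Proof of theorem~\ref{th:unity}]
By induction on $\abs F$ we construct families $(f_{F,i})_{i\in I}$ in $\mathcal S_F$ with the following properties. Until the induction is finished, topological terms refer to $\T_F$.
\begin{enumerate}
\item[(a)] The family is locally finite, with supports in $B_F$.
\item[(b)] The sum $\sum_if_{F,i}$ is $1$ if $F=\emptyset$ and $0$ otherwise.
\item[(c)] The function $g_{F,i}=\sum_{G\subseteq F}f_{G,i}$ vanishes near $E_F\setminus U_i$.
\end{enumerate}
Lemma~\ref{lem:aux} gives a partition of unity $(h_i)$ in $\mathcal S_F$ with $h_i$ vanishing near $E_F\setminus U_i$. If $F=\emptyset$, take $f_{F,i}=h_i$. Otherwise put
\[
g_i=\sum_{G\subsetneq F}f_{G,i},\qquad Z=\bigcup_i\bigl(\supp g_i\cap(E_F\setminus U_i)\bigr).
\]
Then $\sum g_i=1$, and $Z$ is closed by local finiteness. Moreover $Z\subseteq B_F$. For if $\gamma\in E_F\setminus U_i$ has set of breaks $G\subsetneq F$, then $g_i=g_{G,i}$ near $\gamma$ by (a), and this vanishes near $\gamma$ by (c). Applying lemma~\ref{lem:aux} to the cover $\{B_F,E\setminus Z\}$, choose $\chi\in\mathcal S_F$ supported in $B_F$ and equal to $1$ near $Z$. Set $f_{F,i}=\chi(h_i-g_i)$. Properties (a) and (b) are immediate, and (c) holds because $g_{F,i}=\chi h_i+(1-\chi)g_i$.

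Now put $f_i=\sum_Ff_{F,i}$. By (a) this equals $g_{F,i}$ on $E_F$, so $\sum f_i=1$ and $f_i=0$ off $U_i$. By lemma~\ref{lem:bounded}, a smooth curve lies locally in some $E_F$. Hence the $f_i$ are smooth, and the family is locally finite along each smooth curve.

It remains to arrange local finiteness and the support condition in the $c^\infty$-topology. The functions $a_i=f_i^2/\sum_jf_j^2$ and $m=\sum_ia_i^2$ are smooth, with $\sum a_i=1$ and $0<m\le\max a_i$. Let $\theta\colon\R\to\R$ be smooth, zero on $(-\infty,0]$ and positive elsewhere, and put $b_i=\theta(a_i-m/2)$. The $b_i$ have no common zero, and $\supp b_i\subseteq\{a_i\ge m/2\}\subseteq U_i$. Given $\gamma$, the set $I_0=\{i:a_i(\gamma)>0\}$ is finite, and every $b_i$ with $i\notin I_0$ vanishes on the neighbourhood $\{1-\sum_{j\in I_0}a_j<m/2\}$ of $\gamma$. So $(b_i/\sum_jb_j)$ is the required partition of unity.
\end{proof}

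\section{The Diffeomorphism Group}\label{sec:diff}

\subsection{The Action of the Diffeomorphism Group}

For a diffeomorphism $\sigma$ of $S^1$, the linear map $\sigma^*\gamma=\gamma\circ\sigma$ sends each step of $L_\psb\R^N$ continuously to a step. By theorem~\ref{th:closed} it restricts to a diffeomorphism of $L_\psb M$.

\begin{proof}[Proof of theorem~\ref{th:circle}]
For $x\in S^1$, choose $\alpha_x\in L_\psb M$ whose only break is $x$; for instance, $t\mapsto\abs{\sin\pi(t-x)}v$ in a chart, with $v\ne0$ small. Then $\sigma^*\alpha_x$ breaks at $y$ if and only if $\sigma(y)=x$. Breaking at $y$ is an open condition, as the jumps are continuous. So $\{\sigma^*:\sigma(y)=x\}$ is open in the image of the group. For fixed $y$ these sets partition the image, so they are also closed. They separate distinct diffeomorphisms, and each contains exactly one rotation.
\end{proof}

\subsection{Fixing the Circle Action}

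\begin{proof}[Proof of theorem~\ref{th:other}]
Let $g\in L_\psb\R$ be given on $[0,1]$ by $g(t)=\frac12t(1-t)-\frac1{12}$. It has mean zero, and $g''=\delta_0-1$ as a distribution. If $\gamma$ is absolutely continuous with derivative of bounded variation, then the components $\mu_j$ of $\gamma''$ are finite signed measures of total mass zero. With $e_j$ the standard basis of $\R^n$,
\[
\gamma=\int_{S^1}\gamma+\sum_{j=1}^n\int_{S^1}g(\cdot-s)e_j\,d\mu_j(s),
\]
since both sides have the same mean and the same second derivative. Each integrand is a continuous map $S^1\to E$, and $E$ is complete, so the Riemann--Stieltjes sums converge in $E$. As $E\to L^0\R^n$ is continuous, their limit is the pointwise integral. Thus $\gamma\in E$. For each continuous seminorm $p$ on $E$ we also obtain
\[
p(\gamma)\le p\Bigl(\int_{S^1}\gamma\Bigr)+\sum_j\abs{\mu_j}(S^1)\max_sp\bigl(g(\cdot-s)e_j\bigr)\le C_p\bigl(\norm{\gamma}_0+\operatorname{Var}\gamma'\bigr).\qedhere
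\]
\end{proof}

\end{document}
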